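\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers
\hideLIPIcs

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\Es}{\mathbf{E}}

\title{Decisiveness of Biased Markov Chains via the Maximum Principle}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Markov processes}
\keywords{Infinite Markov chains, decisiveness, importance sampling}

\begin{document}
\maketitle

\begin{abstract}
  The standard algorithms for reachability in infinite Markov chains
  terminate when the chain is \emph{decisive}. Barbot, Bouyer and
  Haddad showed that importance sampling turns any divergent layered
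  Markov chain into a decisive chain with the same expected reward.
  They also showed that, under one more condition, a run of the new
  chain is decided in finite expected time. Their proof goes through
  martingale convergence, two Lyapunov criteria and finite attractors.
  We give a proof that uses none of these. The probability of never
  being decided, multiplied by the function that defines the bias, is
  harmonic for the \emph{original} chain and vanishes at infinity.
  Looking at a state where it is maximal shows that it is zero. The
  bound on the expected time follows from the fact that, outside a
  finite set, each step ends the run with probability bounded away
  from zero. This bound does not depend on the initial state.
\end{abstract}

\section{Introduction}

\subparagraph{Reachability in infinite Markov chains.}
Call a run of a Markov chain \emph{decided} once it has entered the
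target set or a state with no path to the target. The chain is
\emph{decisive}~\cite{ABM07} when almost all runs are eventually
decided. Two general methods for approximating a reachability
probability depend on this property:
\begin{itemize}
\item the numerical method enumerates paths until the undecided ones
  have small total probability;
\item the statistical method samples runs, follows each of them until
  it is decided, and takes an average.
\end{itemize}
Both fail on a chain as simple as a random walk that drifts away from
its target.

\subparagraph{Importance sampling and layered chains.}
Barbot, Bouyer and Haddad~\cite{BBH24} overcome this obstacle for
\emph{layered} Markov chains with an upward drift, a class that
includes some probabilistic pushdown automata with polynomial weights.
They compare the chain $\calC$ with a random walk, and use the
reachability probabilities of the walk to define a \emph{biased} chain
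$\calC'$. Their main result is that $\calC'$ is decisive, and that it
is decided in finite expected time if upward moves have probability
bounded away from zero~\cite[Propositions~20, 22 and~24]{BBH24}. Both
methods can then be run on $\calC'$ to answer questions about $\calC$.

Their proof is a stability analysis of $\calC'$. They derive a
Lyapunov criterion from the supermartingale convergence theorem and a
lemma on attractors. They then estimate the drift of the level in
$\calC'$, obtain a finite attractor above a second threshold, and apply
the result of~\cite{ABM07} that finite attractors give decisiveness.
For the expected time, they prove a version of Foster's
theorem~\cite{Foster53} and decompose a run along its visits to the
attractor.

\subparagraph{Related work.}
We know of no other proof of this result. The construction of $\calC'$
comes from~\cite{BBH24}, which builds on~\cite{BHP12}, and the one-step
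estimate~\eqref{eq:kill} below is also in~\cite{BBH24}. Our tools are
classical. In the language of potential theory, $\calC'$ is Doob's
transform of $\calC$ by a superharmonic function~\cite{Doob59}. The
maximum principle is textbook material, and
Proposition~\ref{prop:decisive} is a form of the known principle that
the transform by a potential has a finite lifetime (see~\cite{Woess09}
for this theory). Finkel, Haddad and Ye~\cite{FHY23} use an upper bound
on the reachability probability that vanishes at infinity, in order to
truncate the state space. Finally, our tail bound repeats a uniform
chance of being decided over blocks of steps. This standard argument
underlies the decisiveness of globally coarse chains~\cite{ABM07} and
the uniform bounds of Faure, Finkel and Ye~\cite{FFY26}.

\subparagraph{Our contributions.}
We show that the stability analysis of $\calC'$ can be skipped
altogether.
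\begin{itemize}
\item Decisiveness follows by undoing the bias and applying the
  maximum principle in $\calC$. The argument takes a few lines and
  works for every bias function that vanishes at infinity, whether or
  not it comes from a random walk.
\item The expected time is bounded without reference to the levels
  visited by the run. We obtain a geometric tail that is uniform in
  the initial state, whereas the bound in~\cite{BBH24} grows linearly
  with the initial level.
\end{itemize}
The complete statement is Theorem~\ref{thm:main}. The only
probabilistic tool in its proof is the Markov property at fixed times.

\subparagraph{Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:max}
proves the maximum principle. Section~\ref{sec:biased} defines the
biased chain and proves the theorem. Section~\ref{sec:appl} draws the
consequences for the two methods, and Section~\ref{sec:concl}
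concludes. The Lyapunov criterion of~\cite{BBH24} is no longer needed,
but it too follows from the maximum principle, as
Appendix~\ref{app:lyap} shows.

\section{Preliminaries}
\label{sec:prelim}

A \emph{Markov chain} $\calC=(S,P)$ consists of a countable set $S$ and
a stochastic matrix $P$ indexed by $S$. A state $t$ is a
\emph{successor} of $s$ if $P(s,t)>0$. A \emph{path} of length $n\ge0$
is a sequence $\rho=s_0\ldots s_n$ in which each $s_{i+1}$ is a
successor of $s_i$, and its probability is
$\Prob(\rho)=\prod_{i<n}P(s_i,s_{i+1})$. We write $\Prob_s$ and $\Es_s$
for probability and expectation when the random run $(X_n)_{n\in\bbN}$
starts at $s$. Primed symbols will refer to a second chain $\calC'$.

For $T\subseteq S$, let $\Av_\calC(T)$ be the set of states with no
path to $T$.

\begin{definition}
  The \emph{undecided states} for the target $T$ form the set
  $U=S\setminus(T\cup\Av_\calC(T))$. The \emph{decision time} is
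  $\tau=\inf\{n\ge0\mid X_n\notin U\}$. The chain is \emph{decisive
    w.r.t.\ $T$} if $\Prob_s(\tau=\infty)=0$ for every state $s$.
\end{definition}

A path is \emph{successful} if its last state, and no earlier one, lies
in $T$. A \emph{reward} is a real function $L$ on successful paths with
$|L|\le B$ for some $B>0$. The \emph{expected reward} from $s$ is
\[
  \nu_{\calC,L,T}(s)=\sum_{\rho\text{ successful, starting at }s}
  L(\rho)\,\Prob(\rho).
\]
For $L=1$ this is the probability of reaching $T$, denoted
$\mu_{\calC,T}(s)$.

A nonnegative function $w$ on a set of states \emph{vanishes at
  infinity} if $\{s\mid w(s)\ge\varepsilon\}$ is finite for every
$\varepsilon>0$.

\section{A maximum principle}
\label{sec:max}

The following lemma is usually stated for finite chains. Its proof only
needs the maximum to be attained.

\begin{lemma}
  \label{lem:max}
  Let $(S,P)$ be a Markov chain and $U\subseteq S$ a set from each
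  state of which some path leaves $U$. Let $w:S\to\bbR_{\ge0}$ vanish
  at infinity, be zero outside $U$, and satisfy
  $w(s)\le\sum_{t\in S}P(s,t)\,w(t)$ for all $s\in U$. Then $w=0$.
\end{lemma}

\begin{proof}
  Suppose $w\neq0$. As $w$ vanishes at infinity, it attains a maximum
  $m>0$. If $w(s)=m$, then $s\in U$, so the average of $w$ over the
  successors of $s$ is at least $m$. Hence $w=m$ at every successor of
  $s$. Following a path from $s$ that leaves $U$, we find a state
  outside $U$ where $w=m$, a contradiction.
\end{proof}

\section{Decisiveness after biasing}
\label{sec:biased}

We recall the biased chain (Subsection~\ref{sub:def}), give a criterion
for its decisiveness (Subsection~\ref{sub:crit}), and apply it to
layered chains (Subsection~\ref{sub:lmc}). Throughout, $\calC=(S,P)$ is
a Markov chain, $T\subseteq F\subseteq S$, and
$D=S\setminus\Av_\calC(F)$. The states of $T$ need not be absorbing.

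\subsection{The biased Markov chain}
\label{sub:def}

\begin{definition}
  \label{def:biased}
  A \emph{bias function} is a map $g:D\to(0,1]$ that equals $1$ on $F$
  and satisfies
  \[
    h(s):=\sum_{t\in D}P(s,t)\,\frac{g(t)}{g(s)}\le1
    \qquad\text{for all } s\in D\setminus F.
  \]
  (For $s\in F$, the inequality $h(s)\le1$ is automatic.) The
  \emph{biased chain} $\calC'$ has the states of $D$ and a new
  absorbing state $s_-$. For $s,t\in D$ its transition probabilities
  are
  \[
    P'(s,t)=P(s,t)\,\frac{g(t)}{g(s)},\qquad P'(s,s_-)=1-h(s).
  \]
\end{definition}

In~\cite{BBH24}, $g$ is given by an \emph{abstraction}. This is a chain
$\calC^\bullet$, a set $F^\bullet$ of its states, and a map $\alpha$
from $D$ to its states, such that $\alpha(F)\subseteq F^\bullet$ and
$g=\mu_{\calC^\bullet,F^\bullet}\circ\alpha$ is a bias
function.\footnote{There, the inequality is written
  $\sum_{t\in D}P(s,t)g(t)\le g(s)$ and positivity is not assumed. It
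  follows by applying this inequality backwards along a shortest path
  to $F$.}

A path of either chain that ends in $T$ stays in $D$, and within $D$
the two chains have the same edges. So they have the same paths to $T$,
and the same set $U\subseteq D$ of undecided states. Expected rewards
transfer as in~\cite[Propositions~10 and~16]{BBH24}.

\begin{proposition}
  \label{prop:reward}
  Every successful path $\rho$ from $s_0\in D$ has likelihood ratio
  $\Prob(\rho)/\Prob'(\rho)=g(s_0)\le1$. Hence
  $\nu_{\calC,L,T}(s_0)=g(s_0)\,\nu_{\calC',L,T}(s_0)$ for every reward
  $L$.
\end{proposition}

\begin{proof}
  The factors $g(t)/g(s)$ telescope along $\rho$, and $g=1$ at its
  last state. For the second claim, sum over $\rho$.
\end{proof}

\subsection{A criterion for decisiveness}
\label{sub:crit}

\begin{proposition}
  \label{prop:decisive}
  If the bias function $g$ vanishes at infinity, then $\calC'$ is
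  decisive w.r.t.\ $T$.
\end{proposition}

\begin{proof}
  Let $v(s)=\Prob'_s(\tau=\infty)$, which is zero outside $U$. Define
  $w:S\to\bbR_{\ge0}$ by $w=gv$ on $U$ and $w=0$ elsewhere. For
  $s\in U$, conditioning on the first step of $\calC'$ gives
  \[
    w(s)=g(s)\sum_{t\in U}P'(s,t)\,v(t)
        =\sum_{t\in U}P(s,t)\,g(t)\,v(t)
        =\sum_{t\in S}P(s,t)\,w(t).
  \]
  Since $w\le g$ on $U$, the function $w$ vanishes at infinity. Every
  state of $U$ has a path to $T$, and this path leaves $U$.
  Lemma~\ref{lem:max}, applied to $\calC$, gives $w=0$. As $g>0$, we
  get $v=0$.
\end{proof}

\subsection{Layered Markov chains}
\label{sub:lmc}

\begin{definition}[\cite{BBH24}]
  A \emph{layered Markov chain} (LMC) is a chain $\calC=(S,P)$ with a
  level function $\lambda:S\to\bbN$ such that each level contains
  finitely many states, and $\lambda(t)\ge\lambda(s)-1$ whenever $t$ is
  a successor of $s$. Let $P^+(s)$, $P^=(s)$ and $P^-(s)$ be the
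  probabilities that a step from $s$ raises, keeps and lowers the
  level. For $p^+>\frac12$ and $N_0\in\bbN$, the LMC is
  \emph{$(p^+,N_0)$-divergent} if
  \[
    P^+(s)\ge p^+\,\bigl(P^+(s)+P^-(s)\bigr)
    \qquad\text{whenever }\lambda(s)>N_0.
  \]
\end{definition}

Take $F=\lambda^{-1}([0,N_0])$, which is finite. For $\frac12<p<1$, let
$\calW^p$ be the random walk on $\bbN$ that is absorbed at $0$ and
otherwise moves up with probability $p$ and down with probability
$1-p$. Put $\kappa=\frac{1-p}{p}<1$. By the gambler's ruin formula,
$\calW^p$ reaches $[0,N_0]$ from $n$ with probability
$\kappa^{\max(n-N_0,0)}$. So the function associated with
$\calC^\bullet=\calW^p$, $F^\bullet=[0,N_0]$ and $\alpha=\lambda|_D$ is
\begin{equation}
  \label{eq:g}
  g(s)=\kappa^{\max(\lambda(s)-N_0,\,0)}\qquad(s\in D).
\end{equation}

The three items below contain, in order, Propositions~20, 22 and~24
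of~\cite{BBH24}, which assume $p<p^+$ throughout.

\begin{theorem}
  \label{thm:main}
  Let $(\calC,\lambda)$ be a $(p^+,N_0)$-divergent LMC, let
  $T\subseteq F=\lambda^{-1}([0,N_0])$, and let $\frac12<p<1$ with
  $p\le p^+$.
  \begin{enumerate}
  \item The map~\eqref{eq:g} is a bias function. In other words,
    $(\calW^p,[0,N_0])$ is an abstraction of $(\calC,F)$.
  \item The biased chain $\calC'$ is decisive w.r.t.\ $T$.
  \item Suppose that $p<p^+$ and that, for some $\eta>0$, we have
    $P^+(s)\ge\eta$ for all $s\notin F$. Then there are an integer
    $\ell\ge1$ and $\delta\in(0,1)$ such that, for all states $s$ of
    $\calC'$ and all $k\in\bbN$,
    \[
      \Prob'_s(\tau>k\ell)\le(1-\delta)^k
      \qquad\text{and}\qquad \Es'_s(\tau)\le\ell/\delta .
    \]
  \end{enumerate}
\end{theorem}

\begin{proof}
  \emph{Item 1.} Clearly $0<g\le1$, with $g=1$ on $F$. Let
  $s\in D\setminus F$. Its successors $t\in D$ have level at least
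  $N_0$, so $g(t)/g(s)=\kappa^{\lambda(t)-\lambda(s)}$. Omitting the
  argument $s$ from $P^+$, $P^=$ and $P^-$, we get
  $h(s)\le\kappa P^++P^=+\kappa^{-1}P^-$. Therefore
  \begin{equation}
    \label{eq:kill}
    1-h(s)\ \ge\ (1-\kappa)\bigl(P^+-\kappa^{-1}P^-\bigr)
    \ =\ \frac{1-\kappa}{1-p}\bigl(P^+-p\,(P^++P^-)\bigr)
    \ \ge\ c\,(P^++P^-),
  \end{equation}
  where $c=\frac{1-\kappa}{1-p}\,(p^+-p)\ge0$ and the last step is
  divergence. Thus $h(s)\le1$.

  \emph{Item 2.} Levels are finite and $\kappa<1$, so $g$ vanishes at
  infinity. Apply Proposition~\ref{prop:decisive}.

  \emph{Item 3.} Now $c>0$. By~\eqref{eq:kill}, each state of
  $U\setminus F$ moves to $s_-\notin U$ with probability at least
  $c\eta$. For each of the finitely many states of $U\cap F$, fix a
  path to $T$. Let $\ell\ge1$ bound the lengths of these paths, and let
  $\delta\in(0,1)$ be at most $c\eta$ and at most the probability in
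  $\calC'$ of each of them. Then $\Prob'_s(\tau>\ell)\le1-\delta$ for
  every state $s$. The Markov property at times $\ell,2\ell,\ldots$
  gives $\Prob'_s(\tau>k\ell)\le(1-\delta)^k$, and so
  \[
    \Es'_s(\tau)=\sum_{n\ge0}\Prob'_s(\tau>n)
    \le\ell\sum_{k\ge0}(1-\delta)^k=\ell/\delta.\qedhere
  \]
\end{proof}

\begin{example}
  Let $\calC=\calW^{2/3}$ with $\lambda(n)=n$ and $T=F=\{0\}$. This LMC
  is $(\frac23,0)$-divergent and is not decisive. For $p=\frac35$, the
  biased chain moves from $n>0$ up, down and to $s_-$ with
  probabilities $\frac49$, $\frac12$ and $\frac1{18}$. Its expected
  decision time is thus at most $18$ from every state. For
  $p=p^+=\frac23$, these probabilities are $\frac13$, $\frac23$ and
  $0$. The biased chain is still decisive, but it needs at least $n$
  steps from state $n$. So the uniform bound of Item~3 requires
  $p<p^+$.
\end{example}

\section{Application to the two methods}
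\label{sec:appl}

Keep the setting of Theorem~\ref{thm:main}. Fix $s_0\in D$, a reward
$L$ with $|L|\le B$ and a precision $0<\varepsilon<2B$, and write
$\nu=\nu_{\calC,L,T}(s_0)$. As in~\cite{BBH24}, for algorithmic
purposes each state has a finite and computable set of successors, $P$,
$L$, $\lambda$ and $p$ are computable, and membership in $T$, $U$ and
$D$ is decidable.

\subparagraph{The numerical method.}
Let $e_n$ be the sum of $g(s_0)L(\rho)\Prob'(\rho)$ over the successful
paths $\rho$ from $s_0$ of length at most $n$. A longer successful path
is still undecided at time $n$, so Proposition~\ref{prop:reward} gives
$|\nu-e_n|\le B\,\Prob'_{s_0}(\tau>n)$. The right-hand side is
computable and tends to $0$ by Item~2. Under the hypotheses of Item~3,
it is at most $\varepsilon/2$ for
$n=\ell\,\lceil\delta^{-1}\ln(2B/\varepsilon)\rceil$, whatever $s_0$ is.

\subparagraph{The statistical method.}
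Sample a path $\rho$ of $\calC'$ from $s_0$ up to time $\tau$, which is
almost surely finite by Item~2. Score $g(s_0)L(\rho)$ if $\rho$ is
successful, and $0$ otherwise. By Proposition~\ref{prop:reward}, the
score lies in $[-B,B]$ and has mean $\nu$. Hoeffding's
inequality~\cite{Hoeffding63} then says that the average of $N$
independent scores differs from $\nu$ by $\varepsilon/2$ or more with
probability at most $2\exp(-N\varepsilon^2/(8B^2))$. Under the
hypotheses of Item~3, the expected total number of simulated steps is
at most $N\ell/\delta$.

\section{Conclusion}
\label{sec:concl}

The biased chain of a divergent LMC is decisive because its bias
function vanishes at infinity. The drift condition serves only to check
that this function is a bias function and, for the time bound, to bound
from below the probability of moving to $s_-$.

Abstractions other than one-dimensional random walks are suggested as a
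research direction in~\cite{BBH24}. By Proposition~\ref{prop:decisive},
any such abstraction for which $\mu_{\calC^\bullet,F^\bullet}\circ\alpha$
vanishes at infinity yields a decisive chain, with no further argument.

\appendix

\section{The Lyapunov criterion without martingales}
\label{app:lyap}

The next statement is~\cite[Theorem~21]{BBH24}, a variant of a
classical recurrence criterion~\cite{FMM95}. Nothing above depends on
it. We deduce it from Lemma~\ref{lem:max} by the usual
Phragm\'en--Lindel\"of device of subtracting a small multiple of the
Lyapunov function.

\begin{proposition}
  Let $(S,P)$ be a Markov chain and $R\subseteq S$ a set reachable from
  every state. Let $\calL:S\to\bbR_{\ge0}$ be such that
  $\calL^{-1}([0,n])$ is finite for all $n$, and
  $\sum_{t}P(s,t)\calL(t)\le\calL(s)$ for all $s\notin R$. Then $R$ is
  reached almost surely from every state.
\end{proposition}

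\begin{proof}
  Let $v(s)$ be the probability of never visiting $R$ from $s$. Fix
  $\varepsilon>0$ and put $w=\max(v-\varepsilon\calL,0)$. This function
  is zero on $R$, and also outside the finite set
  $\calL^{-1}([0,1/\varepsilon])$. For $s\notin R$ we have
  $v(s)=\sum_tP(s,t)v(t)$, so
  \[
    \sum_tP(s,t)\,w(t)\ \ge\
    \sum_tP(s,t)\bigl(v(t)-\varepsilon\calL(t)\bigr)
    \ \ge\ v(s)-\varepsilon\calL(s).
  \]
  The left-hand side is also nonnegative, hence at least $w(s)$.
  Lemma~\ref{lem:max} with $U=S\setminus R$ gives $w=0$, that is,
  $v\le\varepsilon\calL$. Letting $\varepsilon\to0$ yields $v=0$.
\end{proof}

\end{document}
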